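\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,framed}
\usepackage{hyperref}
\definecolor{shadecolor}{gray}{0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{{\bf x}}
\newcommand{\e}{{\bf e}}
\newcommand{\0}{{\bf 0}}
\newcommand{\sw}{\textsc{sw}}
\newcommand{\opt}{\textsc{opt}}

\title{A Short Proof of the Price of Anarchy Bounds for\\[0.1cm] Two-Buyer Sequential Multiunit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahunbay and Vetta determined the price of anarchy when $T$ identical items are auctioned sequentially to two buyers with complete information. It equals $1/T$ for general valuation functions. For concave valuation functions it is at least $1-1/e$, and it tends to this value as $T$ grows. We give a short, self-contained proof of both results, based on averaging one buyer's payoffs over the rows of the auction.
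\end{abstract}

\section{Introduction}

A \emph{sequential multiunit auction} sells $T$ identical items by holding one second-price auction for each item in turn. For two buyers with complete information, Ahunbay and Vetta~\cite{AV20} proved that the price of anarchy is at least $1-1/e$ if the valuation functions are concave, and that this constant cannot be improved as $T\to\infty$. They also proved that it is exactly $1/T$ if the valuation functions are only non-decreasing.

We reprove these results in full by a direct argument. Group the states of the auction into \emph{rows}, according to the number of items held by buyer~$2$. If buyer~$1$ passes up a valuable bundle, then the prices in the corresponding row must be high. The same prices measure the growth of buyer~$2$'s payoff from that row to the next. Hence a row average of this payoff must grow, and summing the increases bounds buyer~$2$'s value from below. Each efficiency guarantee then takes a few lines, and one construction shows that both are tight.

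\subsection{Related Work}

The model is due to Gale and Stegeman~\cite{GS01}. Bae et al.~\cite{BBB08,BBB09} first claimed the bound $1-1/e$, and~\cite{BBB08} identified $1/T$ as an upper bound for general valuations. Ahunbay, Lucier and Vetta~\cite{ALV20} pointed out a flaw in the argument for $1-1/e$, and proved that bound for buyers who never bid above their incremental values. No such restriction is made here. For auctions with more buyers and non-identical items, see~\cite{PST12,FLS13}.

The closest work is~\cite{AV20}. Its proof invokes the declining price theorem of~\cite{GS01}, reduces to auctions in which it is optimal for one buyer to take every item, derives a family of inequalities by induction along the equilibrium path, and verifies dual solutions to two linear programs. The proof below dispenses with these four steps.

It does, however, owe several things to~\cite{AV20}. Sums of buyer~$2$'s utilities along a row appear in their Theorem~3.9. Our Theorem~\ref{thm:key} is implicit in their work: it is a non-negative combination of the inequalities in their Theorem~3.10, and for $q=T$ the coefficients are their dual multipliers. The two tight instances are also theirs. Our contribution is the direct proof of Theorem~\ref{thm:key} by a capped average, the short deductions from it, and a common verification of the two instances.

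\subsection{Overview}

Section~\ref{sec:model} sets up the auction. Section~\ref{sec:avg} proves the central inequality and constructs auctions that meet it with equality. Sections~\ref{sec:concave} and~\ref{sec:general} apply these two results to concave and to general valuation functions.

\section{The Auction Model}\label{sec:model}

Buyer $i\in\{1,2\}$ has value $V_i(k)$ for $k$ items, where $V_i$ is non-decreasing and $V_i(0)=0$. The valuation is \emph{concave} if the \emph{incremental values} $V_i(k)-V_i(k-1)$ are non-increasing in $k$. We write $-i$ for the other buyer, and $\e_1,\e_2$ for the unit vectors.

\subsection{Payoffs and Equilibria}

A \emph{node} is a pair $\x=(x_1,x_2)$ of non-negative integers with $x_1+x_2\le T$, recording how many items each buyer holds. It is \emph{terminal} if $x_1+x_2=T$, and a \emph{decision node} otherwise. The \emph{payoff} $w_i(\x)$ is buyer~$i$'s value for its final bundle when play continues from $\x$, less its payments from $\x$ onwards. In the notation of~\cite{AV20}, $w_i(\x)=V_i(x_i)+u_i(\x)$, where $u_i$ is the forward utility.

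As in~\cite{GS01,AV20}, the equilibrium is defined by backwards induction. At a terminal node, $w_i(\x)=V_i(x_i)$. At a decision node, each buyer bids its gain from winning rather than losing, and the price is the lower bid:
\[
b_i(\x)=w_i(\x+\e_i)-w_i(\x+\e_{-i}),\qquad p(\x)=\min\{b_1(\x),b_2(\x)\}.
\]
A highest bidder wins. If buyer $i$ wins, then $w_i(\x)=w_i(\x+\e_i)-p(\x)$. If it loses, then $w_i(\x)=w_i(\x+\e_{-i})=w_i(\x+\e_i)-b_i(\x)$, and its bid is the price. So, however ties are broken,
\begin{equation}\label{eq:price}
w_1(\x+\e_1)-w_1(\x)\ =\ p(\x)\ =\ w_2(\x+\e_2)-w_2(\x).
\end{equation}
This is a restatement of the utility recursion of~\cite{GS01}.

\subsection{Welfare and Efficiency}

An \emph{equilibrium path} runs from $\0=(0,0)$ to a terminal node, and each of its steps has the form $\x\to\x+\e_i$ with $b_i(\x)\ge b_{-i}(\x)$. The \emph{social welfare} of the allocation $(k,T-k)$ is $\sw(k)=V_1(k)+V_2(T-k)$, and $\opt=\max_k\sw(k)$. An equilibrium path $P$ ending at $(k,T-k)$ has \emph{efficiency} $\Gamma(P)=\sw(k)/\opt$, taken to be $1$ if $\opt=0$. The \emph{price of anarchy} of a class of auctions is the infimum of $\Gamma(P)$ over their equilibrium paths. Starting at $\0$ loses no generality, since the subgame at any decision node is an auction of the same kind with shifted valuations.

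\begin{shaded}
\noindent\textbf{Example 1} (from~\cite{AV20})\textbf{.}
Let $T=2$, with incremental values $(10,10)$ for buyer~$1$ and $(5,0)$ for buyer~$2$. The payoff pairs $(w_1,w_2)$ are:
\[
\begin{array}{c|ccc}
 & x_1=0 & x_1=1 & x_1=2\\ \hline
x_2=0 & (10,0) & (15,0) & (20,0)\\
x_2=1 & (10,5) & (10,5) & \\
x_2=2 & (0,5) & &
\end{array}
\]
As~\eqref{eq:price} says, moving right from a node raises $w_1$ by the same amount that moving down raises $w_2$. Both buyers bid $5$ at $\0$, and $(0,0)\to(0,1)\to(1,1)$ is an equilibrium path of efficiency $3/4$.
\end{shaded}

\section{An Averaging Argument}\label{sec:avg}

Concavity is not assumed in this section.

\subsection{Monotonicity of Payoffs}

The facts in the next lemma are known~\cite{GS01,AV20}. We include a direct proof.

\begin{lemma}\label{lem:mono}
For each buyer $i$ and each decision node $\x$,
\begin{equation}\label{eq:mono}
w_i(\x+\e_{-i})\ \le\ w_i(\x)\ \le\ w_i(\x+\e_i).
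\end{equation}
Moreover, if an equilibrium path ends at $(y_1,y_2)$, then $w_i\le V_i(y_i)$ at every node of the path.
\end{lemma}

\begin{proof}
By~\eqref{eq:price}, the two inequalities say that $p(\x)\le b_i(\x)$ and $p(\x)\ge0$. The first is the definition of the price. For the second, we show that both bids are non-negative, by induction on the number of unsold items. If one item remains, the bids are incremental values. Otherwise, \eqref{eq:mono} at the two children of $\x$ gives
\[
w_i(\x+\e_{-i})\ \le\ w_i(\x+\e_1+\e_2)\ \le\ w_i(\x+\e_i),
\]
so $b_i(\x)\ge0$. Finally, along an equilibrium path $w_i$ rises by the price when buyer~$i$ wins and is unchanged when it loses. So it never exceeds its final value $V_i(y_i)$.
\end{proof}

\subsection{The Central Inequality}

For $0\le s\le T$, let \emph{row $s$} consist of the $s+1$ nodes $(j,T-s)$ with $0\le j\le s$. From this row, buyer~$1$ can finish with at most $s$ items. A win by buyer~$2$ moves the auction from row $s$ to row $s-1$.

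\begin{theorem}\label{thm:key}
If an equilibrium path ends at $(k,T-k)$, then for every $q$ with $k<q\le T$,
\[
V_2(T-k)-V_2(T-q)\ \ge\ \sum_{s=k+1}^{q}\frac{V_1(s)-V_1(k)}{s}.
\]
\end{theorem}

\begin{proof}
Cap buyer~$2$'s payoff at its final value by setting $f(\x)=\min\{w_2(\x),V_2(T-k)\}$, and let $A_s$ be the average of $f$ over row $s$. By~\eqref{eq:mono}, $f$ is non-increasing in $x_1$ and non-decreasing in $x_2$. In particular, the minimum of $f$ on a row is attained at its terminal node. Thus $A_q\ge f(q,T-q)=V_2(T-q)$, while $A_k\le V_2(T-k)$ because of the cap. It therefore suffices to show that
\begin{equation}\label{eq:step}
A_{s-1}-A_s\ \ge\ \frac{V_1(s)-V_1(k)}{s}\qquad\text{for } k<s\le T.
\end{equation}

Put $m=T-s$. As $m<T-k$, the path contains a step $(a,m)\to(a,m+1)$. For $a\le j<s$, Lemma~\ref{lem:mono} gives
\[
w_2(j,m)\ \le\ w_2(j,m+1)\ \le\ w_2(a,m+1)\ \le\ V_2(T-k).
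\]
So the cap has no effect at these nodes, and by~\eqref{eq:price},
\[
f(j,m+1)-f(j,m)\ =\ w_1(j+1,m)-w_1(j,m).
\]
For $j<a$ the left side is non-negative. Summing over $j$,
\[
\sum_{j=0}^{s-1}f(j,m+1)-\sum_{j=0}^{s-1}f(j,m)\ \ge\ w_1(s,m)-w_1(a,m)\ \ge\ V_1(s)-V_1(k),
\]
where the last inequality holds because $(s,m)$ is terminal and $(a,m)$ is on the path. The first sum equals $sA_{s-1}$. The second is at least $sA_s$, since it omits only a smallest entry of row $s$. This proves~\eqref{eq:step}.
\end{proof}

\subsection{Auctions Attaining Equality}

To make Theorem~\ref{thm:key} tight, we take its summands as the incremental values of buyer~$2$.

\begin{lemma}\label{lem:tight}
Fix $V_1$ and $0\le k<T$, and suppose that $\pi_s=\max\{V_1(s)-V_1(k),0\}/s$ is non-decreasing for $1\le s\le T$. Let $V_2$ be the concave valuation with incremental values $\pi_T,\pi_{T-1},\dots,\pi_1$. Then some equilibrium path ends at $(k,T-k)$, and its welfare is $V_1(k)+\sum_{s=k+1}^T\pi_s$.
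\end{lemma}

\begin{proof}
Set $\pi_0=0$ and $M_s=\min\{V_1(s),V_1(k)\}$. We check by backwards induction that
\[
w_1(j,T-s)=M_s+j\pi_s,\qquad w_2(j,T-s)=V_2(T-s).
\]
These formulas are correct at the terminal nodes, where $j=s$. If they hold at both children of $(j,T-s)$, then the bids at that node are
\[
b_2=\pi_s,\qquad b_1=\pi_s+(M_s-M_{s-1})+j(\pi_s-\pi_{s-1})\ \ge\ \pi_s.
\]
So the price is $\pi_s$, and~\eqref{eq:price} yields the formulas at $(j,T-s)$.

Thus buyer~$1$ is always a highest bidder, and the bids tie when $j=0$ and $s>k$. Giving the first $T-k$ items to buyer~$2$ and the rest to buyer~$1$ is therefore an equilibrium path, and it has the stated welfare.
\end{proof}

\section{The Price of Anarchy for Concave Valuations}\label{sec:concave}

We first bound the efficiency in terms of the final allocation. The case $q=T$ of the next theorem recovers Theorem~4.1 of~\cite{AV20}.

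\begin{theorem}\label{thm:cond}
Let $V_1$ be concave. If an equilibrium path $P$ ends at $(k,T-k)$, and $(q,T-q)$ is an optimal allocation with $q>k$, then
\[
\Gamma(P)\ \ge\ 1-\frac{k}{q}\sum_{s=k+1}^{q}\frac1s.
\]
\end{theorem}

\begin{proof}
Let $\sigma=(V_1(q)-V_1(k))/(q-k)$. Concavity gives $V_1(s)-V_1(k)\ge(s-k)\sigma$ for $k\le s\le q$, and also $\sigma\le V_1(q)/q\le\opt/q$. By Theorem~\ref{thm:key},
\[
\opt-\sw(k)\ \le\ (q-k)\sigma-\sum_{s=k+1}^{q}\frac{(s-k)\sigma}{s}
\ =\ \sigma\sum_{s=k+1}^{q}\frac ks
\ \le\ \opt\cdot\frac kq\sum_{s=k+1}^{q}\frac1s.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:example}
For all $0\le k<T$, there is a $T$-item auction with concave valuations in which $(T,0)$ is optimal and an equilibrium path ending at $(k,T-k)$ has efficiency $1-\frac kT\sum_{s=k+1}^T\frac1s$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tight} with $V_1(s)=s$, so that $\pi_s=\max\{1-k/s,0\}$. Every $\pi_s$ is at most $1$, so $\opt=\sw(T)=T$. The path has welfare $k+\sum_{s=k+1}^T(1-k/s)=T-k\sum_{s=k+1}^T1/s$.
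\end{proof}

The main result follows.

\begin{theorem}
With non-decreasing concave valuations, every equilibrium path has efficiency at least $1-1/e$. The price of anarchy for $T$ items tends to $1-1/e$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $P$ end at $(k,T-k)$ and let $(q,T-q)$ be optimal. If $q=k$ then $\Gamma(P)=1$. Otherwise, name the buyers so that $q>k$, and apply Theorem~\ref{thm:cond}. For $k=0$ it gives $\Gamma(P)=1$. For $k\ge1$ it gives
\[
\Gamma(P)\ \ge\ 1-\frac kq\ln\frac qk\ \ge\ 1-\frac1e,
\]
since $\ln z\le z/e$ for all $z>0$. With $k=\lfloor T/e\rfloor$, the efficiency in Theorem~\ref{thm:example} tends to $1-1/e$.
\end{proof}

\section{The Price of Anarchy for General Valuations}\label{sec:general}

Without concavity, one term of the sum in Theorem~\ref{thm:key} is enough.

\begin{theorem}
With non-decreasing valuations and $T$ items, the price of anarchy is exactly $1/T$.
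\end{theorem}

\begin{proof}
Let an equilibrium path end at $(k,T-k)$ and let $(q,T-q)$ be optimal. As before, we may assume $q>k$. The summands in Theorem~\ref{thm:key} are non-negative, so keeping only the last gives
\[
\sw(k)\ \ge\ V_1(k)+\frac{V_1(q)-V_1(k)}{q}+V_2(T-q)\ \ge\ \frac{V_1(q)}{q}+V_2(T-q)\ \ge\ \frac{\opt}{T}.
\]
For the matching example, apply Lemma~\ref{lem:tight} with $k=T-1$, $V_1(T)=1$ and $V_1(s)=0$ for $s<T$. Then $\pi_T=1/T$ and every other $\pi_s$ is zero. The resulting path has welfare $1/T$, whereas $\opt=1$.
\end{proof}

\end{document}
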